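\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\hat h}
\newcommand{\hl}{\hat\lambda}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Generators for $y^2=x^3+a^6+16b^6$]
{On generators for the Mordell--Weil group of the elliptic curve
$\boldsymbol{y^2=x^3+a^6+16b^6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime positive integers $a,b$, the Mordell curve
$y^2=x^3+a^6+16b^6$ has three explicit integral points.
We show that they are independent unless $(a,b)=(1,1),(2,1)$.
Their lattice index is always odd, and it is divisible by $3$ exactly
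for an infinite set of pairs parametrized by the curve $Y^2=X^3-9X+9$.
If $a^6+16b^6$ is sixth power free, the index is $3$ on this set and $1$
outside it. With no power-freeness assumption, the three points
extend to a basis of the Mordell--Weil group for all but
$O(B^{\varepsilon})$ pairs with $a,b\le B$, and for all but finitely many
pairs when $a$ or $b$ is fixed.
\end{abstract}

\maketitle

\section{Introduction}

By Silverman's specialization theorem, independent sections of a
non-constant family of elliptic curves over $\Q$, with one parameter,
remain independent on all but finitely many rational fibres. It is harder
to decide when they form part of a basis of the Mordell--Weil group of
the fibre. General results on this question are due to Silverman
\cite{sildiv}, Gupta and Ramsay \cite{GR} and Ingram \cite{ingram}.
Explicit families were treated, under square-freeness assumptions, by
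Duquesne \cite{duq} and by Fujita and Nara \cite{FN,FN2}, among others.
This paper is about the family of \cite{FN}.

Let $a,b$ be relatively prime positive integers and $m=a^6+16b^6$.
The elliptic curve
\begin{equation}
E_{a,b}:\ y^2=x^3+m
\end{equation}
contains the points
\begin{equation}
P_1=(-a^2,4b^3),\quad P_2=(2ab,a^3+4b^3),\quad P_3=(-2ab,a^3-4b^3).
\end{equation}
The generic rank of the family is $3$ (\cite{DN}). Put
$\Gamma=\Z P_1+\Z P_2+\Z P_3$. We shall see that $E_{a,b}(\Q)$ is
torsion-free. When the points are independent, their \emph{lattice index}
$\nu$ is the order of the torsion subgroup of $E_{a,b}(\Q)/\Gamma$. They
extend to a basis if and only if $\nu=1$.

Fujita and Nara \cite{FN} assumed that $a,b\ge3$, that $m$ is square-free,
that $ab$ is odd and that $3$ divides $b$ exactly once. They proved that the
three points are then independent, that $\nu$ is prime to $6$, and that any
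\emph{two} of the points extend to a basis. Later Voutier and Yabuta
\cite{VY} found essentially sharp lower bounds for the canonical height on
Mordell curves. Inserted in the argument of \cite{FN}, these give $\nu=1$
under the same assumptions once $m$ is large.

We remove the congruence conditions and go beyond square-free $m$.
A new phenomenon then appears. We call $(a,b)$ \emph{special} if the polynomial
\begin{equation}\label{eq:special}
x^3-3(a^2+4b^2)x^2+4m
\end{equation}
has an integer root. We put $\nu_0=3$ if $(a,b)$ is special and $\nu_0=1$
otherwise. Let $d$ be the largest integer such that $d^6\mid m$.

\begin{thm}\label{main}
Let $a,b$ be relatively prime positive integers with
$(a,b)\ne(1,1),(2,1)$. Then $P_1,P_2,P_3$ are independent, and the following hold.
\begin{itemize}
\item[(1)] The index $\nu$ is odd. It is divisible by $3$ if and only if
$(a,b)$ is special. There are infinitely many special pairs.
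\item[(2)] If $m$ is sixth power free, or more generally if
$m\ge400d^{11}$, then $\nu=\nu_0$.
\item[(3)] If $m$ is not divisible by the square of an odd prime, then
$\{P_1,P_2,P_3\}$ extends to a basis of $E_{a,b}(\Q)$.
\end{itemize}
\end{thm}

\begin{rem}
The two exclusions are necessary: $P_1-P_2=2P_3$ for $(1,1)$, and $P_1=P_3$
for $(2,1)$. The pair $(1,2)$ is special, and on $y^2=x^3+1025$ we have
$P_1-P_2+P_3=\pm3\cdot(10,45)$.
\end{rem}

The second theorem makes no assumption on the factorization of $m$.

\begin{thm}\label{main2}
Let $\varepsilon>0$, and let $(a,b)$ run over the pairs of Theorem \ref{main}.
\begin{itemize}
\item[(1)] The number of pairs with $a,b\le B$ and $\nu\neq1$ is
$O_\varepsilon(B^\varepsilon)$.
\item[(2)] Let $\Sigma$ be a finite set of primes, and let $a',b'$ be the
largest divisors of $a,b$ having no prime factor in $\Sigma$.
Then $\nu=1$ for all but finitely many of the pairs satisfying
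\[
\min\{a',b'\}\le\max\{a,b\}^{1-\varepsilon}.
\]
In particular, if $a$ or $b$ is fixed, then $\nu=1$ with finitely many exceptions.
\item[(3)] Assume that there is $\kappa<2$ such that
$x+y\ll\operatorname{rad}(xy(x+y))^\kappa$ for all coprime positive integers $x,y$.
Then $\nu=\nu_0$ for all but finitely many pairs.
\end{itemize}
\end{thm}

\begin{rem}
We expect that $\nu=\nu_0$ for every pair, but we do not prove this.
What is left open is whether $9$ or a prime $\ell\ge5$ can divide $\nu$ when
$m<400d^{11}$. The assumption in Theorem \ref{main2}\,(3) is a weak form of
the $abc$ conjecture. A stronger inequality is quoted as a theorem in the recent
preprint \cite[Theorem 3.1]{ten}. We have not examined its proof and do not
rely on it. All our other statements are unconditional.
\end{rem}

As in \cite{duq,FN}, the large prime factors of $\nu$ are excluded by heights
and Siksek's lattice argument \cite{siksek}, and the primes $2,3$ by descent.
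Two things are different. First, a point with a multiple by a prime
$\ell\ge5$ in $\Gamma$ has non-singular reduction at all primes $p\ge5$.
So only the sixth power part of $m$ weakens the height bound. Secondly, our
descent is global. We find the rational points on the curves which express
divisibility by $2$ or by a $3$-isogeny, by reducing to elliptic curves of
rank zero. One curve of positive rank remains, and it produces the special pairs.
No search by computer is needed. For Theorem \ref{main2} we combine
Faltings' theorem with a lower bound for elliptic logarithms.

Section \ref{sec:pre} fixes notation and collects known facts.
Section \ref{sec:height} bounds the canonical heights, and
Section \ref{sec:index} applies the bounds to $\nu$.
Section \ref{sec:descent} carries out the descent and finishes the proof of
Theorem \ref{main}. Theorem \ref{main2} is proved in Section \ref{sec:rest},
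apart from one lemma, to which Section \ref{sec:log} is devoted.

\section{Preliminaries}\label{sec:pre}

From now on $(a,b)$ is as in Theorem \ref{main}, so that $m\ge745$. We write
\[
E=E_{a,b},\quad c=2b,\quad s=a^2+c^2,\quad m_0=m/d^6,\quad H=\max\{a,b\}.
\]
We have $3\nmid m$. If $a$ is odd then $m$ is odd, and if $a$ is even then
$m\equiv16\pmod{64}$. Thus $d$ is prime to $6$. For $k\ne0$ let $C_k$ be
the curve $y^2=x^3+k$.

\subsection{Curves of rank zero}
The curves in the next lemma have conductor $24$, $27$, $36$, $48$, $54$,
$72$ or $144$. They have rank zero, and the lemma records their torsion
points (see \cite[Table 1]{cremona}).

\begin{lem}\label{rank0}
Let $X,Y\in\Q$ and $\delta\in\{\pm1,\pm3\}$.
\begin{itemize}
\item[(1)] If $\delta Y^2=X^3+1$, then $X=-1$, or $\delta=1$ and $X\in\{0,2\}$.
\item[(2)] If $Y^2=X^3+16$, then $X=0$. If $X^3+Y^3=1$, then $XY=0$.
\item[(3)] If $\delta Y^2=X(X^2+X+1)$, then $X\in\{0,\pm1\}$, and $X=0$ when $\delta=1$.
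\item[(4)] If $Y^2=X(X-1)(X-4)$, then $Y=0$.
\item[(5)] If $Y^2+3XY+2Y=X^3$, then $X=0$.
\end{itemize}
\end{lem}

By (2) the number $m$ is not a square, and by (1) with $\delta=-1$ it is not a
cube. Hence $E(\Q)$ is torsion-free (\cite[Theorem 5.3]{knapp}).

\subsection{Criteria for divisibility}
We use the $3$-isogeny
\[
\phi_k:C_k\to C_{-27k},\qquad
(x,y)\mapsto\left(\frac{x^3+4k}{x^2},\ \frac{y(x^3-8k)}{x^3}\right).
\]
Put $E'=C_{-27m}$ and $\phi=\phi_m$. Let $\psi:E'\to E$ be the isomorphism
$(x,y)\mapsto(x/9,y/27)$ followed by $\phi_{-m/27}$. Then $\psi\phi$ and
$\phi\psi$ are multiplication by $\pm3$. Since $-27m<0$, the map $\psi$ is
injective on $E'(\Q)$.

\begin{lem}\label{crit}
Let $P=(x_0,y_0)\in C_k(\Q)$.
\begin{itemize}
\item[(1)] If $P\in2C_k(\Q)$, then $w^4-6x_0w^2-8y_0w-3x_0^2=0$ for some $w\in\Q$.
\item[(2)] The point $P$ is the image of a rational point under $\phi_{-k/27}$
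if and only if $w^3-3x_0w-2y_0=0$ for some $w\in\Q$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The line of slope $w$ through $-P$ meets $C_k$ in two further points.
Their $x$-coordinates are the roots of
$x^2+(x_0-w^2)x+x_0^2+x_0w^2+2y_0w$, and the quartic is the discriminant of
this polynomial. If $P=2Q$, take the tangent at $Q$.

(2) In terms of $w=2y/x$, the isogeny is
$(x,y)\mapsto(w^2-3x,\ \tfrac92wx-w^3)$. Eliminating $x$ gives the cubic.
Conversely, for a root $w$ put $x=(w^2-x_0)/3$ and $y=wx/2$. Then
$y^2-x^3=-k/27$, so $x\ne0$, and $(x,y)$ is mapped to $P$.
\end{proof}

\subsection{Heights}
Let $h$ be the absolute logarithmic height. As in \cite{FN}, we normalize the
canonical height by $\hh(P)=\lim4^{-n}h(x(2^nP))$. For a rational point
$P\neq O$ of $C_k$ we have $\hh(P)=\sum_v\hl_v(P)$, where the local heights satisfy
\begin{equation}\label{eq:dup}
\hl_v(2P)=4\hl_v(P)-2\log|2y(P)|_v,\qquad
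\lim_{P\to O}\bigl(\hl_v(P)-\log|x(P)|_v\bigr)=0.
\end{equation}
A change of Weierstrass equation which replaces $x$ by $x/u^2$ subtracts
$2\log|u|_v$ from $\hl_v$.

Suppose that the equation is minimal at $p$. By \cite[Theorem 5.2]{silcomp},
$\hl_p(P)=\log\max\{1,|x(P)|_p\}$ if $P$ has non-singular reduction.
If $P=(x,y)\in C_k(\Q)$ has singular reduction, put $e_2=v_p(2y)$ and
$e_3=v_p(3x(x^3+4k))$. The same theorem gives
\begin{equation}\label{eq:sing}
\hl_p(P)=
\begin{cases}
-\frac23e_2\log p&(e_3\ge3e_2),\\
-\frac14e_3\log p&(e_3<3e_2).
\end{cases}
\end{equation}

\section{Bounds of the canonical height}\label{sec:height}

The equation $y^2=x^3+m_0$ of $E$ is minimal at every $p\ge5$. Let $E^0$ be the
subgroup of $E(\Q)$ consisting of the points which have non-singular reduction
on this model at every $p\ge5$. We put
\[
(L,\eta)=
\begin{cases}
\left(\frac13\log m,\ 0.55\right)&(a\text{ odd}),\\[1mm]
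\left(\frac13\log(m/64),\ 0.088\right)&(a\text{ even}).
\end{cases}
\]
Part (2) below is a variant, adapted to our curves, of \cite[Theorem 1.2\,(a)]{VY}.

\begin{prop}\label{heights}
\begin{itemize}
\item[(1)] We have $\hh(P_1),\hh(P_3)<L+0.55$ and $\hh(P_2)<L+0.658$.
\item[(2)] If $P\in E^0$ and $P\ne O$, then $\hh(P)>L-2\log d-\eta$.
\end{itemize}
\end{prop}

We prove this after examining the local heights.

\subsection{Archimedean part}
Let $g$ be the function $\hl_\infty$ on $C_1(\R)$. For $P=(x,y)\in E(\R)$ put
$P^*=(x/m^{1/3},y/m^{1/2})\in C_1(\R)$. Then
\begin{equation}\label{eq:arch}
\hl_\infty(P)=\tfrac13\log m+g(P^*).
\end{equation}
Let $\wp,\sigma$ be the Weierstrass functions of $C_1$ and $\Omega$ its least
positive real period. The map $z\mapsto(\wp(z),\wp'(z)/2)$ identifies
$\R/\Omega\Z$ with $C_1(\R)$.

\begin{lem}\label{arch}
As a function of $x$, the function $g$ decreases on $[-1,0]$ from
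$\frac12\log3$ to $\frac23\log2$, and increases on $[0,\infty)$.
Its value at $x=1$ is less than $0.658$.
\end{lem}

\begin{proof}
For real $z$, the function $g(z)+2\log|\sigma(z)|$ is a polynomial of degree at
most $2$ (\cite[Theorem VI.3.2]{ataec}). Hence $g'''=2\wp'<0$ on
$(0,\Omega/2)$, and $g'$ is strictly concave there. As $g$ is even and periodic,
$g'(\Omega/2)=0$. At $z=\Omega/3$ we have $\wp=\wp''=0$ and $|\wp'|=2$.
So the identity $g(2z)=4g(z)-2\log|\wp'(z)|$ and its derivative give
$g(\Omega/3)=\frac23\log2$ and $g'(\Omega/3)=0$. By concavity, $g'<0$ on
$(0,\Omega/3)$ and $g'>0$ on $(\Omega/3,\Omega/2)$. This proves the monotonicity.

Since $x(2P)=(x^4-8x)/(4y^2)$, we have
\[
4g(P)=g(2P)-\log|x(2P)|+\log|x^4-8x|.
\]
As $x\to-1$ the right-hand side tends to $\log9$ by \eqref{eq:dup}.
For $x=1$ we have $x(2P)=-7/8$, so $4g(P)\le\frac12\log3+\log8<2.632$.
\end{proof}

\subsection{Non-archimedean part}

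\begin{lem}\label{nonarch}
We have $\Gamma\subset E^0$, and $[E(\Q):E^0]$ has no prime factor $\ell\ge5$.
Further, the following hold for $P=(x,y)\in E^0$.
\begin{itemize}
\item[(1)] If $p\ge5$, then $\hl_p(P)=\log\max\{|d|_p^2,|x|_p\}$.
\item[(2)] The value $\hl_3(P)$ is $\log\max\{1,|x|_3\}$ or $-\frac12\log3$.
\item[(3)] If $a$ is odd, then $\hl_2(P)$ is $\log\max\{1,|x|_2\}$ or
$-\frac23\log2$. If $a$ is even, then $\hl_2(P)=\log\max\{1/4,|x|_2\}$.
\end{itemize}
\end{lem}

\begin{proof}
A prime $p\ge5$ dividing $m$ does not divide $ab$. So $v_p(x(P_i)/d^2)\le0$,
and $P_i$ does not reduce to the singular point $(0,0)$. Thus $\Gamma\subset E^0$.
The group $E(\Q)/E^0$ embeds in a product of component groups, and these have
order at most $4$ because the $j$-invariant is integral.

Assertion (1) follows by passing to the model $y^2=x^3+m_0$. The discriminant
of $y^2=x^3+m$ is $-432m^2$, so this equation is minimal at $3$, and also at $2$
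when $a$ is odd. If $P$ is singular modulo $3$, then $3\mid y$ and $3\nmid x$.
As $x^3+4m=y^2+3m$, we get $e_3=2<3e_2$. If $a$ is odd and $P$ is singular
modulo $2$, then $x$ is even and $y$ is odd, so $e_2=1$ and $e_3\ge3$.
In both cases we apply \eqref{eq:sing}. If $a$ is even, the substitution
$(x,y)=(4X,8Y+4)$ gives $Y^2+Y=X^3+(m-16)/64$, which has good reduction at $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heights}]
The numbers $x(P_i)$ are integers, and are divisible by $4$ if $a$ is even.
By \eqref{eq:arch} and Lemma \ref{nonarch}, $\hh(P_i)\le L+g(P_i^*)$.
Now $x(P_1^*),x(P_3^*)<0$, and $0<x(P_2^*)\le1$ because $8a^3b^3\le m$.
So (1) follows from Lemma \ref{arch}.

For $P\in E^0\setminus\{O\}$, the same lemmas show that $\hh(P)-L+2\log d$ is
at least $-\frac12\log3=-0.5493\cdots$ if $a$ is odd, and at least
$\frac23\log2-\frac12\log3=-0.0872\cdots$ if $a$ is even.
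\end{proof}

\section{Large prime factors of the lattice index}\label{sec:index}

Here we use the independence of $P_1,P_2,P_3$, which is proved without heights
in Proposition \ref{two} below.

\begin{prop}\label{large}
Suppose that a prime $\ell\ge5$ divides $\nu$. Then $m<400d^{11}$, and
$\log m_0\ll1+\ell^{-2/3}\log H$ with an absolute implied constant.
\end{prop}

\begin{proof}
There is a lattice $\Lambda\subset E(\Q)$ containing $\Gamma$ with index $\ell$.
By Lemma \ref{nonarch}, $\Lambda\subset E^0$. By Hadamard's inequality and
Proposition \ref{heights}\,(1), the Gram determinant of $\hh$ on $\Lambda$ is at most
\[
\ell^{-2}\hh(P_1)\hh(P_2)\hh(P_3)\le\ell^{-2}(L+0.586)^3.
\]
Hermite's constant in dimension $3$ is $2^{1/3}$. Applying
Proposition \ref{heights}\,(2) to a shortest non-zero vector of $\Lambda$, we obtain
\[
L-2\log d-\eta<(2/\ell^2)^{1/3}(L+0.586).
\]
This gives the second assertion. Since $(2/25)^{1/3}<0.431$, it also gives
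\[
3L<10.55\log d+5.273(\eta+0.2526).
\]
Hence $m<69d^{10.55}$ if $a$ is odd, and $m/64<6.1d^{10.55}$ if $a$ is even.
\end{proof}

\section{Divisibility by $2$ and $3$}\label{sec:descent}

In terms of $c=2b$ we have $m=a^6+c^6/4$ and
\[
P_1=(-a^2,c^3/2),\quad P_2=(ac,a^3+c^3/2),\quad P_3=(-ac,a^3-c^3/2).
\]
In Propositions \ref{two} and \ref{three} we use only that $ac\ne0$ and
$c\ne\pm a,\pm2a$. So we may replace $c$ by $-c$, which changes the sign of
$P_1$ and interchanges $P_2$ and $P_3$. We put
\[
S=P_1-P_2+P_3\in E(\Q),\qquad
R=\left(3s,\ \tfrac92c(2a^2+c^2)\right)\in E'(\Q).
\]
The addition formula gives
\[
-(P_2+P_3)=\left(\frac{4b^4}{a^2},\frac{a^6+8b^6}{a^3}\right),\qquad
P_3-P_2=\left(\frac{a^4}{c^2},\frac{a^6}{c^3}+\frac{c^3}2\right),
\]
\[
x(S)=\frac{a^2(c^4+a^2c^2-a^4)}{s^2}=\frac{s^3-4m}{3s^2}=x(\psi(R)).
\]
Therefore
\begin{equation}\label{eq:SR}
S=\pm\psi(R).
\end{equation}

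\begin{prop}\label{two}
If $k_1,k_2,k_3\in\Z$ are not all even, then $\sum k_iP_i\notin2E(\Q)$.
In particular $P_1,P_2,P_3$ are independent and $\nu$ is odd.
\end{prop}

\begin{proof}
The second assertion follows from the first, as $E(\Q)$ is torsion-free.
By the symmetry above, it suffices to treat $P_1$, $P_2+P_3$, $S$, $P_1+P_3$
and $P_2$. In each case we assume that the point is in $2E(\Q)$, and $w$
denotes the rational number given by Lemma \ref{crit}\,(1).

\medskip
(i) \emph{The point $P_1$.} The equation $w^4+6a^2w^2-4c^3w-3a^4=0$ can be written as
\[
3(w^2-a^2)^2=4w(w^3-c^3).
\]
Here $w\neq0$. Lemma \ref{rank0}\,(1) with $\delta=3$ and $X=-c/w$ gives $w=c$.
Then $c^2=a^2$, which is excluded.

\medskip
(ii) \emph{The point $P_2+P_3$.} We apply the criterion to $-(P_2+P_3)$ and
write $w=2b^2z/a$. We obtain $(z+1)^3(z-3)=(a/b)^6z$. So $z\ne0$, and
$X=1-3/z$ satisfies
\[
X\left(\frac{X-4}{X-1}\right)^3=\left(\frac ab\right)^6.
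\]
Thus $X(X-1)(X-4)$ is a non-zero square, contrary to Lemma \ref{rank0}\,(4).

\medskip
(iii) \emph{The point $S$.} Applying $\phi$ to \eqref{eq:SR}, we see that $3R$,
and hence $R$, lies in $2E'(\Q)$. With $w=-3z$, the criterion for $R$ is
$3z^4-6sz^2+4c(2s-c^2)z-s^2=0$. So $z\ne0$, and with $X=1-c/z$ the equation becomes
\[
(s+3z^2-4cz)^2=4z^4X(X^2+X+1).
\]
By Lemma \ref{rank0}\,(3), $z=c$. Then $s=c^2$, contrary to $a\ne0$.

\medskip
(iv) \emph{The point $P_1+P_3$.} The line through $P_1,P_3$ has slope
$\mu=(a^2+ac+c^2)/a$, and the sum has coordinates $x_0=\mu^2+a^2+ac$ and
$y_0=-\mu(x_0+a^2)-c^3/2$. With $w=\mu-aX$ and $\tau=c/a$, the criterion is
\[
X^4-4(1+\tau+\tau^2)X^3-6(1+\tau)X^2-4X+(1-\tau)^2=0.
\]
Multiplying by $1-4X^3$ and completing the square in $\tau$, we get
\begin{multline}\label{eq:hyper}
\{(1-4X^3)\tau-2X^3-3X^2-1\}^2\\
=4X(X^2+X+1)(X-1)\{2X^3-(X+1)^3\}.
\end{multline}
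The values $X=0,1$ give $\tau=1,-2$, which are excluded. For $X=-1$ the
right-hand side is $-16$. So $X\ne0,\pm1$. Write $X=r/q$ in lowest terms and put
\[
U=rq(r^2+rq+q^2),\qquad V=(r-q)\{2r^3-(r+q)^3\}.
\]
By \eqref{eq:hyper}, $UV$ is a non-zero square. Clearly $rq$ is prime to $V$.
Modulo a prime factor of $r^2+rq+q^2$ we have $(r-q)^2\equiv-3rq$ and
$2r^3-(r+q)^3\equiv3r^3$. So no prime other than $3$ divides both $U$ and $V$.
Hence $X(X^2+X+1)=U/q^4$ is $\pm1$ or $\pm3$ times a square, contrary to
Lemma \ref{rank0}\,(3).

\medskip
(v) \emph{The point $P_2$.} The criterion is $F=0$, where
\[
F=w^4-6acw^2-(8a^3+4c^3)w-3a^2c^2.
\]
Again $w\ne0$. As $F$ is homogeneous, we may rescale $(w,a,c)$ to a triple of
integers without a common factor. Put
\[
U=a^2+cw,\qquad V=c^2+2aw,\qquad W=w^2+ac.
\]
We have the two identities
\begin{align}
F&=W^2-4UV,\label{eq:id1}\\
w^2F&=(w^3-3aU+a^3)^2-4(U^3+a^3w^3).\label{eq:id2}
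\end{align}
If $U=0$, then $W=0$, so $w=a$ and $c=-a$, which is excluded. Thus
$U=\delta r^2\ne0$ with $\delta$ square-free. By \eqref{eq:id1}, a prime
$p\mid\delta$ divides $U$, $V$ and $W$. If it divided one of $w,a,c$, it would
divide all three. Multiplying the congruences $a^2\equiv-cw$, $c^2\equiv-2aw$
and $w^2\equiv-ac$, we therefore get $1\equiv-2\pmod p$. So
$\delta\in\{\pm1,\pm3\}$.

Put $X=aw/U\ne0$. By \eqref{eq:id2}, $X^3+1$ is $\delta$ times a square,
so $X\in\{-1,2\}$ by Lemma \ref{rank0}\,(1). With $z=w/a$, \eqref{eq:id2} gives
\[
(z^3-3z/X+1)^2=4z^3(1+X^{-3}).
\]
For $X=-1$ we get $z^3+3z+1=0$, which has no rational root. For $X=2$ we get
$(2z^3-3z+2)^2=18z^3$. A rational root has the form $\pm2^i$ with $|i|\le2$, and
$2z$ is a square. Of the candidates $1/2$ and $2$, only $z=2$ is a root.
But then $U=a^2$ and $c=0$, a contradiction.
\end{proof}

\begin{prop}\label{three}
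We have $\Gamma\cap\psi(E'(\Q))=3\Gamma+\Z S$.
\end{prop}

\begin{proof}
The right-hand side is contained in the left by \eqref{eq:SR}. The non-zero
classes of $\Gamma/(3\Gamma+\Z S)$ are represented by $\pm P_1$, $\pm P_2$,
$\pm P_3$ and $\pm(P_2+P_3)$. By symmetry, it suffices to show that the cubic of
Lemma \ref{crit}\,(2) has no rational root $w$ for $P_1$, $P_2$ and $-(P_2+P_3)$.

For $P_1$ the equation is $w^3+3a^2w=c^3$. Then $X=-c/w$ satisfies
$X^3+1=-3(a/w)^2\ne0$, contrary to Lemma \ref{rank0}\,(1).

For $P_2$ it is $w^3=3acw+2a^3+c^3$. Then $(X,Y)=(cw/a^2,c^3/a^3)$ satisfies
$Y^2+3XY+2Y=X^3$. By Lemma \ref{rank0}\,(5), $w=0$. So $c^3=-2a^3$, which is impossible.

For $-(P_2+P_3)$ we write $w=2b^2z/a$ and $t=a/b$, and obtain
$4(z+1)^2(z-2)=t^6$. Then $r=t^3/(2z+2)$ satisfies $z=r^2+2$, and
\[
t^3=2r(r^2+3)=(r+1)^3+(r-1)^3.
\]
By Lemma \ref{rank0}\,(2), $r=\pm1$. So $t=\pm2$ and $c=\pm a$, which is excluded.
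\end{proof}

It remains to examine $S$. Let $\mathcal C$ be the elliptic curve $Y^2=X^3-9X+9$.

\begin{prop}\label{special}
The following are equivalent:
\begin{itemize}
\item[(1)] $3\mid\nu$;
\item[(2)] $R\in\phi(E(\Q))$;
\item[(3)] $(a,b)$ is special;
\item[(4)] $b/a=3(X-1)/(2Y)$ for some $(X,Y)\in\mathcal C(\Q)$.
\end{itemize}
Moreover, the $3$-primary torsion subgroup of $E(\Q)/\Gamma$ is cyclic, and if
$9\mid\nu$ then $m\le192d^9$.
\end{prop}

\begin{proof}
The subgroup of $E(\Q)/\Gamma$ killed by $3$ is isomorphic to
$(\Gamma\cap3E(\Q))/3\Gamma$. By Proposition \ref{three}, it has order $3$ if
$S\in3E(\Q)$ and is trivial otherwise. This proves the cyclicity. By
\eqref{eq:SR} and the injectivity of $\psi$ on $E'(\Q)$, it also proves that
(1) and (2) are equivalent.

A point $Q=(n,y)\in E(\overline\Q)$ satisfies $\phi(Q)=\pm R$ if and only if
\begin{equation}\label{eq:n}
n^2(3s-n)=4m,
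\end{equation}
that is, if and only if $n$ is a root of \eqref{eq:special}. If $n$ is rational,
then $n\in\Z$, and $y$ is rational because $y(n^3-8m)/n^3=\pm y(R)\ne0$.
So (2) and (3) are equivalent.

With $w=u-2c$, the equation of Lemma \ref{crit}\,(2) for $R$ is
\[
9a^2u=u^3-6u^2c+3uc^2+c^3.
\]
Here $u\ne0$, and the substitution $X=1+c/u$, $Y=3a/u$ turns it into the
equation of $\mathcal C$. So (2) and (4) are equivalent.

Now suppose that $9\mid\nu$, and let $Q=(n,y)\in E(\Q)$ be as above. Then
$3Q=\pm S$, and $Q\in3E(\Q)+\Gamma$ by the cyclicity. By \eqref{eq:n},
$4y^2=3n^2(n+s)$. So $n\ge-s$, and \eqref{eq:n} gives $m\le sn^2$. Since
\[
9m-s^3=4(a^2-2b^2)^2(2a^2+5b^2)\ge0,
\]
we obtain $m\le3|n|^3$. From \eqref{eq:n} we also see that $3\nmid n$ and
$8\nmid n$. Indeed, if $8\mid n$, then $a$ and $s$ are even and $2^7\mid4m$,
which is false. Thus
\begin{equation}\label{eq:nbound}
m\le192n_1^3,
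\end{equation}
where $n_1$ is the largest divisor of $n$ prime to $6$. The proof of
\eqref{eq:nbound} is valid for every special pair.

Let $p\mid n_1$ and $e=v_p(n)$. As $m\equiv-48b^6\pmod s$ and $p\nmid b$, we have
$p\nmid s$. So $v_p(m)=2e$ by \eqref{eq:n}. Suppose that $3\nmid e$. Then
$v_p(m_0)\in\{2,4\}$, the reduction at $p$ has type IV or IV$^*$, and the
component group is killed by $3$. So all points of $3E(\Q)+\Gamma$ have
non-singular reduction at $p$. But $v_p(n/d^2)=e-2\lfloor e/3\rfloor>0$, so $Q$
has singular reduction. This contradiction shows that $n_1=z^3$ with
$z^6\mid m$. Now \eqref{eq:nbound} gives $m\le192d^9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The independence and the first two assertions of (1) are contained in
Propositions \ref{two} and \ref{special}. The point $(7,17)\in\mathcal C(\Q)$ has
infinite order by the Nagell--Lutz theorem, because $X^3-9X+9$ has discriminant
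$3^6$. So $|3(X-1)/(2Y)|$ takes infinitely many values on $\mathcal C(\Q)$, and
there are infinitely many special pairs.

If $m\ge400d^{11}$, then neither $9$ nor a prime $\ell\ge5$ divides $\nu$, by
Propositions \ref{large} and \ref{special}. Hence $\nu=\nu_0$. The inequality
holds when $d=1$, as $m\ge745$. This proves (2).

In the situation of (3) we have $d=1$. If $(a,b)$ were special, then
\eqref{eq:n} would give $n_1=1$, and \eqref{eq:nbound} would give $m\le192$.
So $\nu=\nu_0=1$.
\end{proof}

\section{The remaining pairs}\label{sec:rest}

Let $\mathcal B$ be the set of pairs with $\nu\ne\nu_0$. By
Theorem \ref{main}\,(1), for such a pair $\nu$ is divisible by $9$ or by a
prime $\ell\ge5$. We first treat each divisor separately, through the curve of
division points. Ingram \cite{ingram} uses such curves for families with
non-constant $j$-invariant. Let $\cO$ be the ring of integers of $\Q(\sqrt{-3})$.

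\begin{prop}\label{faltings}
Let $q$ be $9$ or a prime at least $5$. Then $q\mid\nu$ for only finitely many pairs.
\end{prop}

\begin{proof}
Let $\ell$ be the prime dividing $q$. If $q\mid\nu$, then $E(\Q)/\Gamma$ has an
element of order $q$ (for $q=9$, by Proposition \ref{special}). So
$\sum k_iP_i\in qE(\Q)$ for some $0\le k_i<q$, not all divisible by $\ell$.
Fix the $k_i$, put $t=a/b$, and regard $P=\sum k_iP_i$ as a point of
$\mathcal E:y^2=x^3+t^6+16$ over $\Q(t)$. The equation $qQ=P$ defines a cover of
the $t$-line of degree $q^2$. By Faltings' theorem \cite{faltings}, it suffices
to show that all its geometric components have genus at least $2$.

At each of the six roots of $t^6+16$, the curve $\mathcal E$ is the sextic twist
of $C_1$ by a uniformizer. So the local monodromy acts on
$\mathcal E[q]\simeq\cO/q\cO$ by a primitive sixth root of unity $\zeta$.
On the sheets of the cover it acts by an affine map with linear part $\zeta$.
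Since $\zeta-1$ is a unit, this map has a fixed point, which we take as origin.
Now $\zeta^3-1=-2$, and $\zeta^2-1$ is a unit times $\sqrt{-3}$. So all cycles
have length $6$, apart from those formed by the elements killed by $\sqrt{-3}$.
There are three such elements if $q=9$, and one otherwise.

Consider a component of degree $6k+r$ with $0\le r<6$. Then $r\le3$, and the
component has $k$ cycles of length $6$ above each of the six roots. If $k\ge1$,
its genus $\gamma$ satisfies $2\gamma-2\ge-2(6k+r)+30k>0$ by the Hurwitz formula.

If $k=0$, then $Q'=(q/\ell)Q$ is the same on all sheets of the component. So
$P=\ell Q'$ with $Q'\in\mathcal E(\overline\Q(t))$. This group has no point of
order $\ell$, as $\zeta-1$ is a unit. Hence $Q'$ is unique, and so it is defined
over $\Q(t)$. Putting $t=3$, we find that $\ell\mid\nu$ for $(a,b)=(3,1)$.
This contradicts Theorem \ref{main}\,(3), since $745$ is square-free.
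\end{proof}

For $Q\in C_1(\R)$, let $u(Q)\in\R/\Z$ be its elliptic logarithm divided by
$\Omega$. Let $\|\cdot\|$ be the distance to the nearest integer. The proof of
the next lemma is postponed to Section \ref{sec:log}.

\begin{lem}\label{log}
Let $\ell\ge5$ be a prime, and let $Q\in C_1(\R)$ be a non-torsion point defined
over a number field of degree at most $6$. Then
\[
-\log\|\ell u(Q)\|\ll(\log\ell)^3(1+\hh(Q))
\]
with an absolute implied constant.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main2}]
For $(a,b)\in\mathcal B$ let $\ell$ be the largest prime factor of $\nu$.
By Propositions \ref{faltings} and \ref{large}, if $\mathcal B$ is infinite, then
\begin{equation}\label{eq:limit}
\ell\to\infty\quad\text{and}\quad\frac{\log m_0}{\log H}\to0
\qquad\text{as }H\to\infty\text{ in }\mathcal B.
\end{equation}

(1) The special pairs with $H\le B$ come from points of $\mathcal C(\Q)$ of height
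$O(\log B)$. So their number is $(\log B)^{O(1)}$, and it remains to count
$\mathcal B$. Fix $0<\delta<1$. By \eqref{eq:limit}, we may assume that
$m_0\le B^\delta$, after discarding finitely many pairs.

Fix $m_0$ and put $\mu=\log m_0\geq\log 2$. We view $E^0$ as a lattice in
$C_{m_0}(\Q)$; it depends only on $m_0$. The point $P_1=(-a^2/d^2,4b^3/d^3)$ lies
in $E^0$, has height $O(\log B)$ and determines $(a,b)$. The non-zero points of
$E^0$ have height $\gg\mu$. This follows from Proposition \ref{heights}\,(2) if
$m_0$ is large, and is clear for the finitely many other $m_0$. By $2$-descent
(\cite[Proposition 7.1]{BK}), the rank is at most the $2$-rank of the class
group of $\Q(m_0^{1/3})$ plus $O(\mu)$. The class number is $m_0^{O(1)}$, so the
rank is $O(\mu)$. By packing balls, the number of pairs with the given $m_0$ is at most
\[
\left(\frac{C\log B}{\mu}\right)^{C\mu}\le B^{C\delta\log(C/\delta)}
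\]
for an absolute constant $C\ge3$. We sum over $m_0\le B^\delta$ and take $\delta$ small.

\medskip
(2) Suppose that infinitely many of the pairs in question have $\nu\ne1$. We have
\[
\prod_{v\in\Sigma\cup\{\infty\}}\min\{1,|b/a|_v\}=b'/H,
\]
and likewise with $a$ and $b$ interchanged. Put
$\varepsilon'=\varepsilon/(\#\Sigma+1)$. Passing to an infinite subset, we may
fix a place $v$ and one of the choices $\tau=a/b$, $\tau=b/a$ so that
$|\tau|_v\le H^{-\varepsilon'}$.

Siegel's theorem (\cite[Theorem IX.3.1]{aec}) implies that
$\log|f(P)|_v=o(h(f(P)))$ on $\mathcal C(\Q)$ for every non-constant
$f\in\Q(\mathcal C)$. So only finitely many of our pairs are special, and we may
assume that all of them are in $\mathcal B$. Then $\ell\to\infty$. In the rest of
this argument the implied constants may depend on $v$.

Let $\Lambda\subset E(\Q)$ contain $\Gamma$ with index $\ell$. By Minkowski's
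convex body theorem, there is $Q\in\Lambda\setminus\{O\}$ with
$\ell Q=\sum k_iP_i$ and $|k_i|\le\ell^{2/3}$. The point $Q^*\in C_1(\R)$ is
non-torsion, has degree at most $6$, and has the same canonical height as $Q$.
By Northcott's theorem on $C_1$ and Proposition \ref{heights}\,(1),
\begin{equation}\label{eq:small}
1\ll\hh(Q)\ll\ell^{-2/3}\log H.
\end{equation}
At $\tau=0$ the fibre of our family is the smooth curve $C_{16}$ or $C_1$, and
the $P_i$ become points of order $2$ or $3$.

Let $v=\infty$. The points $P_i^*$ are analytic in $\tau$ near $0$, so
$\|u(6P_i^*)\|\ll\tau$. Hence $\|\ell u(6Q^*)\|\ll\ell\tau$, and Lemma \ref{log} gives
\begin{equation}\label{eq:big}
\varepsilon'\log H\ll(\log\ell)^3\hh(Q).
\end{equation}

Let $v=p$. Up to a $p$-adic unit, $x(6P_i)$ is a fixed rational function of
$\tau$ with a pole at $0$. So $\rho=\min_i|x(6P_i)|_p\gg H^{\varepsilon'}$.
For large $H$, the points with $|x|_p\ge\rho$ form, together with $O$, an open
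subgroup of $E(\Q_p)$. Its index is prime to $\ell$ when $\ell$ is large, because
$E(\Q_p)$ has a pro-$p$ subgroup of index at most $4(2p+1)$. This open subgroup
contains $6\ell Q$, so it contains $6Q$. Therefore
$h(x(6Q^*))=\frac13h(x(6Q)^3/m)\ge\log\rho$, and \eqref{eq:big} holds again.

For large $\ell$, the estimates \eqref{eq:small} and \eqref{eq:big} are incompatible.

\medskip
(3) Suppose that $\mathcal B$ is infinite. Apply the assumed inequality to
$a^6+16b^6=m$, divided by $16$ if $a$ is even. The radical is at most
$2abm_0d\ll H^3m_0$. Hence $H^6\ll(H^3m_0)^\kappa$, which contradicts
\eqref{eq:limit}.
\end{proof}

\section{A lower bound for elliptic logarithms}\label{sec:log}

Lemma \ref{log} is an estimate for a linear form in an elliptic logarithm and a
period. What matters is that it is linear in $\hh(Q)$. Estimates of this type for
curves with complex multiplication are due to Ably and Gaudron \cite{AG},
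following Ably \cite{ably}, who used integer-valued polynomials over the ring of
multiplications. We give a direct proof of the case needed here, combining that
idea with Laurent's interpolation determinants \cite{laurent}.

\begin{proof}[Proof of Lemma \ref{log}]
Put $h_0=1+\hh(Q)$ and $x_k=x(kQ)$. As $\hh-h\circ x$ is bounded on
$C_1(\overline\Q)$, we have $h(x_k)\ll k^2h_0$. Lift $u(Q)$ to $u\in\R$. Since
$\|ku\|^{-2}\ll1+|x_k|$ and $x_k$ has degree at most $6$, we get
\begin{equation}\label{eq:liouville}
-\log\|ku\|\ll k^2h_0\qquad(k\ge1).
\end{equation}
Let $r$ be the integer nearest to $\ell u$ and put $\xi=u-r/\ell$, so that
$\|\ell u\|=\ell|\xi|$. Let $A$ be a large integer, to be fixed at the end, and put
\[
J=\lceil A\log\ell\rceil,\quad K=8AJ,\quad T=\lceil K\sqrt{h_0}\,\rceil,
\quad I=AT^2,\quad N=IJ.
\]
By \eqref{eq:liouville} with $k=1$, we may assume that $\ell\nmid r$.
By \eqref{eq:liouville} with $k=\ell$, we may assume that $\ell$ is so large in
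terms of $A$ that $K<\ell$. Below, the implied constants are independent of $A$.
The parameters are chosen so that
\begin{equation}\label{eq:par}
I\log\ell,\quad JT^2,\quad JK^2h_0,\quad\log N\qquad\text{are all }O(N/A).
\end{equation}
For fixed $A$, the number $N$ is at most a constant times $(\log\ell)^3h_0$.
So it suffices to derive a contradiction from the assumption $|\xi|\le e^{-N}$.

\medskip
\emph{Step 1: a non-zero determinant.} Let
\[
\mathcal Z=\{(z,x_k):\ 1\le k\le K,\ z\in kr/\ell+\cO,\ |z|\le T\}.
\]
The $x_k$ are distinct. Distinct points of $\mathcal Z$ have distinct first
coordinates, as $K<\ell$ and $\ell\nmid r$. We claim that no non-zero
$G\in\C[X,Y]$ with $\deg_XG<I$ and $\deg_YG<J$ vanishes on $\mathcal Z$.

Suppose that $G$ does. Write $G=G_0(X,Y)G_1(X)G_2(Y)$, where each irreducible
factor of $G_0$ involves both variables. There are fewer than $J$ such factors.
For two of them, there is at most one translation in $X$ which makes the first
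proportional to the second. Every translate of $\cO$ has at least $T^2/2>J^2$
points in the disc $|z|\le T/2$. So there is $\alpha\in\cO$ with
$|\alpha|\le T/2$ such that $G_0(X,Y)$ and $G_0(X+\alpha,Y)$ are coprime.
By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, they have at most $2IJ$
common zeros. However, both vanish at each $(z,x_k)\in\mathcal Z$ with
$|z|\le T/2$ and $G_1(z)G_1(z+\alpha)G_2(x_k)\neq0$. There are at least
$(K-J)T^2/2-2I>2IJ$ such points. This proves the claim.

Hence there are $N$ points $(z_n,x_{k_n})\in\mathcal Z$ such that
\[
\Delta=\det\left((z_n/T)^ix_{k_n}^j\right)\ne0.
\]
Here the rows are indexed by $(i,j)$ with $0\le i<I$, $0\le j<J$, and the columns by $n$.

\medskip
\emph{Step 2: a lower bound.} By the Chinese remainder theorem, choose
$\alpha_1,\dots,\alpha_I\in\cO$ which run periodically through all residue
classes modulo $\pi$, for each prime $\pi$ of $\cO$ with $|\pi|^2\le I$. Then the
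values on $\cO$ of $F_i(X)=(X-\alpha_1)\cdots(X-\alpha_i)$ are divisible by
\[
D_i=\prod_\pi\pi^{\lfloor i/|\pi|^2\rfloor},
\]
where $\pi$ runs over the primes up to units. The estimates of Chebyshev and
Mertens for $\cO$ give $\log|D_i|=\frac12i\log i+O(i)$ for $i\ge1$. By row operations,
\[
\det\left(\frac{F_i(\ell z_n)}{D_i}\,x_{k_n}^j\right)=\theta\Delta,\qquad
\theta=(\ell T)^{JI(I-1)/2}\prod_{i<I}D_i^{-J}.
\]
Since $T\le\sqrt I$, we have by \eqref{eq:par}
\[
\log|\theta|=\tfrac12JI(I-1)\log(\ell T/\sqrt I)+O(JI^2)\le O(N^2/A).
\]
The number $\theta\Delta$ lies in $\Q(\sqrt{-3},x_1)$, which has degree at most
$12$. For a place $v$ of this field put $M_v=\prod_n\max\{1,|x_{k_n}|_v\}^J$.
If $v$ is finite, then $|\theta\Delta|_v\le M_v$, because $\ell z_n\in\cO$.
If $v$ is infinite, then $|z_n|_v=|z_n|\le T$ and $|\theta|_v=|\theta|$, so
$|\theta\Delta|_v\le N!\,|\theta|M_v$. Also $J\sum_nh(x_{k_n})=O(N^2/A)$.
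The product formula now gives
\begin{equation}\label{eq:lower}
\log|\Delta|\ge-O(N^2/A).
\end{equation}

\medskip
\emph{Step 3: an upper bound.} Put $f(z)=\wp(\Omega z)$ and
$\varphi(z)=\sigma(\Omega z)^2$. By complex multiplication, every element of
$\cO$ is a period of $f$. So $w_n=z_n+k_n\xi$ satisfies $f(w_n)=x_{k_n}$, and
$|w_n|\le2T$. The functions $\varphi$ and $\varphi f$ are entire and have no
common zero. By their quasi-periodicity,
\[
\log\max\{|\varphi(z)|,|\varphi(z)f(z)|\}=O(1+|z|^2).
\]
As $\log|x_{k_n}|\le O(T^2)$, it follows that $\log|\varphi(w_n)|\ge-O(T^2)$.
Let $\Delta_1$ be obtained from $\Delta$ by multiplying the $n$-th column by
$\varphi(w_n)^J$ for every $n$. Then $\log|\Delta|\le\log|\Delta_1|+O(N^2/A)$.

The entire functions $\Phi_{ij}(z)=(z/T)^if(z)^j\varphi(z)^J$ are bounded by
$e^{O(N/A)}$ on $|z|\le6T$. Each entry of $\Delta_1$ is the sum of
$\Phi_{ij}(w_n)$ and an error of size at most $|\xi|e^{O(N/A)}$. We expand
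$\Delta_1$ accordingly into $2^N$ determinants. Consider one with $M$ main
columns and $N-M$ error columns, and replace $w_n$ by $tw_n$ in the main columns.
By Taylor expansion of these columns, the resulting entire function of $t$
vanishes at $0$ to order at least $0+1+\dots+(M-1)$. By the Schwarz lemma on
$|t|\le e$, its absolute value at $t=1$ is at most
\[
e^{-M(M-1)/2}\,|\xi|^{N-M}\,e^{O(N^2/A)}\le e^{-N(N-1)/2+O(N^2/A)}.
\]
Therefore $\log|\Delta|\le-N(N-1)/2+O(N^2/A)$. This contradicts
\eqref{eq:lower} if $A$ is a sufficiently large absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ably} M. Ably,
Formes lin\'eaires de logarithmes de points alg\'ebriques sur une courbe
elliptique de type CM, \emph{Ann. Inst. Fourier} 50 (2000), 1--33.

\bibitem{AG} M. Ably and \'E. Gaudron,
Approximation diophantienne sur les courbes elliptiques \`a multiplication
complexe, \emph{C. R. Acad. Sci. Paris, Ser. I} 337 (2003), 629--634.

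\bibitem{BK} A. Brumer and K. Kramer,
The rank of elliptic curves, \emph{Duke Math. J.} 44 (1977), 715--743.

\bibitem{cremona} J. E. Cremona,
\emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{DN} J. Desjardins and B. Naskr\c{e}cki,
Geometry of the del Pezzo surface $y^2=x^3+Am^6+Bn^6$, arXiv:1911.02684.

\bibitem{duq} S. Duquesne,
Elliptic curves associated with simplest quartic fields,
\emph{J. Th\'eor. Nombres Bordeaux} 19 (2007), 81--100.

\bibitem{faltings} G. Faltings,
Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern,
\emph{Invent. Math.} 73 (1983), 349--366.

\bibitem{FN} Y. Fujita and T. Nara,
On the Mordell--Weil group of the elliptic curve $y^2=x^3+n$, arXiv:1011.1077.

\bibitem{FN2} Y. Fujita and T. Nara,
The Mordell--Weil bases for the elliptic curve of the form
$y^2=x^3-m^2x+n^2$, arXiv:1705.00308.

\bibitem{GR} R. Gupta and K. Ramsay,
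Indivisible points on families of elliptic curves,
\emph{J. Number Theory} 63 (1997), 357--372.

\bibitem{ingram} P. Ingram,
Specializations of elliptic surfaces, and divisibility in the Mordell--Weil
group, arXiv:0811.3109.

\bibitem{knapp} A. Knapp, \emph{Elliptic curves}, Princeton Univ. Press, 1992.

\bibitem{laurent} M. Laurent,
Linear forms in two logarithms and interpolation determinants,
\emph{Acta Arith.} 66 (1994), 181--199.

\bibitem{siksek} S. Siksek,
Infinite descent on elliptic curves,
\emph{Rocky Mountain J. Math.} 25 (1995), 1501--1538.

\bibitem{sildiv} J. H. Silverman,
Divisibility of the specialization map for families of elliptic curves,
\emph{Amer. J. Math.} 107 (1985), 555--565.

\bibitem{aec} J. H. Silverman,
\emph{The arithmetic of elliptic curves}, Springer, 1986.

\bibitem{silcomp} J. H. Silverman,
Computing heights on elliptic curves, \emph{Math. Comp.} 51 (1988), 339--358.

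\bibitem{ataec} J. H. Silverman,
\emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{VY} P. Voutier and M. Yabuta,
Lang's conjecture and sharp height estimates for the elliptic curves
$y^2=x^3+b$, arXiv:1305.6560.

\bibitem{ten}
\emph{Ten existential witnesses for the integers in the rationals},
preprint, arXiv:2612.50279.

\end{thebibliography}

\end{document}
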